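\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Embeddings of bilinear forms]{Embeddings of bilinear forms and the equation $X^{T}BX=A$: Minimal common kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic different from $2$, and let $A,B$ be arbitrary square matrices over $F$. We decide, in terms of their congruence invariants, whether $X^TBX=A$ has a solution. Equivalently, we determine all restrictions of a given bilinear form to subspaces. Every embedding has a common kernel, which is a space of rational vectors. We describe the minimal indices of all common kernels of a given dimension, and prove that they form a poset with a unique minimal element whenever there are any. A removal process either computes that element or shows that the poset is empty.
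\end{abstract}

\maketitle

\section{Introduction}

A basic question about a class of forms is which of them are represented by a given one. For symmetric or alternating forms over an algebraically closed field, the answer only involves the rank. For bilinear forms with no symmetry, the classification up to congruence is classical, see \cite{Th91, HS08}. The representation problem asks when
\begin{equation}\label{eqn main}
X^TBX=A
\end{equation}
has a solution for given $A\in M_m(F)$ and $B\in M_n(F)$.

The closest earlier work is that of Borobia, Canogar and De Ter\'an \cite{BCD21, BCD23a, BCD23b}. They solve the problem over $\mathbb C$ when $A$ is symmetric or skew-symmetric, under restrictions on the canonical blocks of $B$. To our knowledge, no criterion was known for general $A$. In this article we give one for all $A$ and $B$.

A solution of \eqref{eqn main} relates two matrix pencils, and so the problem is a structured relative of the pencil completion problem of \cite{LMZZ98}. We use the interlacing theorem of S\'a and Thompson \cite{Sa79, Th79} and the one-sided completion theorem of Dodig and Sto\v si\'c \cite{Do08, DS19}. We make no claim about the unstructured problem.

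The idea of seeking a unique minimal element, and the terms removal process and fine chain, are taken from Chan's work \cite{Ch26} on derivatives of representations of $p$-adic general linear groups. He fixes the outcome of an operation and studies the poset of all multisegments producing it. A removal process and a layer-by-layer record, called a fine chain, then show that this poset has a unique minimal element. Here the segments are replaced by minimal indices, and uniqueness of the minimal element reduces an existence question to the test of one candidate. No theorem of \cite{Ch26} is needed.

\subsection{Notations}\label{ss notations}

Throughout, $F$ is algebraically closed and $\mathrm{char}\,F\neq2$. A \emph{form} is a square matrix, viewed as a bilinear form. We write $\cong$ for congruence of forms and for strict equivalence of pencils, and put $a_+=\max(a,0)$.

\begin{itemize}
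\item We write $A\preceq B$ if $A$ is congruent to the restriction of $B$ to a subspace.
\item For a matrix $P$ over $F(\lambda)$, let $P^*(\lambda)=P(-\lambda)^T$. The pencil of a form $B$ is
\[ P_B=(B+B^T)+\lambda(B-B^T). \]
The pencils of forms are exactly the pencils with $P^*=P$. At $\infty$, a pencil $P$ is studied through $\lambda^{-1}P$. A pencil or a form is \emph{regular} if the pencil is square with non-zero determinant.
\item A \emph{profile} is a non-increasing, finitely supported sequence $c=(c(k))_{k\geq0}$ of non-negative integers. The profile $c_B$ counts, for each $k$, the column minimal indices of $P_B$ which are at least $k$. Profiles are ordered pointwise.
\item A \emph{cell} is a pair $e=(x,k)$ with $x\in\mathbb P^1(F)$ and $k\geq1$. A \emph{Weyr function} is a finitely supported function from cells to $\mathbb Z_{\geq0}$ which is non-increasing in $k$. Put $|w|=\sum_ew(e)$. The Weyr function of a pencil counts its elementary divisors at $x$ of degree at least $k$. That of $P_B$ is denoted by $w_B$.
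\end{itemize}

The cells are partitioned into \emph{couples} of three kinds:
\begin{itemize}
\item the \emph{split} couples $\{(x,k),(-x,k)\}$, where $x\neq0,\infty$;
\item the \emph{ramified} couples $\{(0,2k-1),(0,2k)\}$ and $\{(\infty,2k),(\infty,2k+1)\}$, whose cells are called first and second in the order written;
\item the singleton $\{e_\infty\}$, where $e_\infty=(\infty,1)$.
\end{itemize}
For $j\geq0$ and an integer function $g$ on cells with $g_+$ finitely supported, the \emph{load} is
\[ \rho_j(g)=\sum_{C\ \mathrm{couple}}\Big\lceil \frac12\sum_{e\in C}(g(e)-2j)_+\Big\rceil . \]

Finally, let $u=(u_k)_{k\geq0}$ be a finitely supported integer sequence with $u_k\leq u_0$ for all $k$. For $1\leq j\leq u_0$, let $k_j(u)$ be the largest $k$ with $u_k\geq j$, and let $k_0(u)=\infty$. For $\varepsilon\in\{0,1\}$, the \emph{fine chain} of $u$ consists of the numbers
\[ \sigma^\varepsilon_j(u)=\sum_{k=\varepsilon}^{k_j(u)}(u_k-j),\qquad 0\leq j\leq u_0 . \]

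\subsection{Main results}\label{ss main}

Fix forms $A$ and $B$ of sizes $m$ and $n$. For an integer $f\geq0$, put
\[ s_A=c_A(0)-f,\qquad s_B=c_B(0)-f,\qquad h=n-m-s_A-s_B,\qquad g=w_B-w_A . \]
We call $f$ \emph{allowed} if $s_A,s_B,h\geq0$. In that case, let $\mathcal S_f(A,B)$ be the set of profiles $c$ with $c(0)=f$ such that $u=c_A-c$ and $v=c_B-c$ satisfy $u_k\leq s_A$ and $v_k\leq s_B$ for all $k$, and
\begin{align}
\sigma^0_j(u)&\geq\rho_j(g-h) &&(0\leq j\leq s_A), \label{eqn I}\\
\sigma^1_j(v)&\geq\rho_j(-g-h) &&(0\leq j\leq s_B). \label{eqn II}
\end{align}
Here $h$ is subtracted at every cell. If $f$ is not allowed, put $\mathcal S_f(A,B)=\emptyset$.

If $B|_W\cong A$ for a subspace $W$, the \emph{common kernel} of this embedding is $\ker P_B\cap(W\otimes F(\lambda))$. Its profile is the one given by the degrees of a minimal polynomial basis.

\begin{theorem}[=Theorem \ref{thm kernels}]\label{thm intro kernels}
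The set $\mathcal S_f(A,B)$ consists exactly of the profiles of the $f$-dimensional common kernels of embeddings of $A$ into $B$.
\end{theorem}

\begin{theorem}[=Theorem \ref{thm minimal}]\label{thm intro minimal}
If $\mathcal S_f(A,B)$ is non-empty, then it has a unique minimal element. The removal process of Definition \ref{def removal} returns this element, and it fails exactly when $\mathcal S_f(A,B)$ is empty.
\end{theorem}

Every form is congruent to $A_0\oplus0$, where no non-zero vector is killed by both $A_0$ and $A_0^T$. The invariants of $A_0$ are obtained by discarding the minimal indices equal to $0$.

\begin{theorem}[=Theorem \ref{thm equation}]\label{thm intro equation}
Let $A\cong A_0\oplus0$ as above. Then $X^TBX=A$ has a solution if and only if the removal process for $(A_0,B)$ succeeds for some allowed $f$.
\end{theorem}

Given the invariants, this test takes a number of steps polynomial in $m$ and $n$. For regular forms it reduces to $|w_B(e)-w_A(e)|\leq n-m$ for all cells $e$ (Theorem \ref{thm regular}). For symmetric or skew-symmetric $A$ it reduces to explicit bounds on the rank, with no restriction on $B$ (Corollary \ref{cor symmetric}).

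\subsection{Methods and sketch of proofs}

We factor an embedding as $A\preceq A'\preceq B'\preceq B$, where the pencils of $A'$ and $B'$ both have the common kernel as their kernel. The two outer steps are one-sided completions of an isotropic block. Each of them trades minimal indices for a regular pencil $Z$ and its adjoint. The fine chain measures which $Z$ can be produced (Corollary \ref{cor carry}), and the load measures the smallest $Z$ that is needed (Proposition \ref{prop load}). The middle step only concerns regular parts. We show that it is governed by interlacing, using hermitian lattices over $F[[t]]$. This gives Theorem \ref{thm intro kernels}.

For Theorem \ref{thm intro minimal}, the point is that the right sides of \eqref{eqn I} and \eqref{eqn II} do not depend on $c$. A failure at level $j$ is therefore detected on the initial part $k\leq k_j$, and it forces the same correction on every larger solution.

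\subsection{Organization of this article}

Section \ref{s pencils} recalls the classification of forms and the completion theorems. Section \ref{s removal} treats the removal process. Section \ref{s reduction} studies reduction along isotropic blocks, and Section \ref{s regular} settles the regular case. Section \ref{s kernels} proves Theorems \ref{thm intro kernels} and \ref{thm intro equation}. Section \ref{s examples} gives examples, and Section \ref{s symmetric} treats symmetric and skew-symmetric $A$.

\section{Pencils of forms and completions}\label{s pencils}

\subsection{Classification of forms}

A Weyr function is \emph{admissible} if its two values on each split couple are equal and its two values on each ramified couple have the same parity. In that case
\begin{equation}\label{eqn parity}
|w|\equiv w(e_\infty)\pmod 2 .
\end{equation}

\begin{theorem}[see \cite{Th91, HS08}]\label{thm classification}
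Two forms are congruent if and only if their pencils are strictly equivalent. The map $B\mapsto(c_B,w_B)$ is a bijection from congruence classes to pairs of a profile and an admissible Weyr function. The size of $B$ is $c_B(0)+2\sum_{k\geq1}c_B(k)+|w_B|$.
\end{theorem}

Let $I_c$ be the direct sum of Kronecker blocks of sizes $\gamma\times(\gamma+1)$ whose indices $\gamma$ have profile $c$. Let $H_c$ be the form with pencil $\left(\begin{smallmatrix}0&I_c^*\\ I_c&0\end{smallmatrix}\right)$, and let $R_w$ be the regular form with Weyr function $w$. Then $B\cong H_{c_B}\oplus R_{w_B}$. The pencils of full row rank are those equivalent to some $I_c\oplus Z$ with $Z$ regular.

Let $w$ be a Weyr function with equal values on each split couple. Call a ramified couple \emph{uneven} if its two values have different parities. The first value is then larger than the second. Define $\lfloor w\rfloor$ by lowering the first value of each uneven couple by $1$, and $\lceil w\rceil$ by raising the second value by $1$. Both are admissible Weyr functions.

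\subsection{Interlacing}

Let $O=F[[t]]$. For a matrix $M$ over $O$, let $d_M(k)$ be the number of its non-zero invariant factors of valuation less than $k$. We use two standard facts.

\begin{enumerate}
\item[(F1)] \cite{Sa79, Th79} Adding a row or a column to $M$ increases each $d_M(k)$ by $0$ or $1$. Conversely, let $M$ and $M'$ be non-singular of sizes $r$ and $r+1$, with $0\leq d_{M'}-d_M\leq2$. Then $M$ can be bordered by a row and a column to give a matrix equivalent to $M'$.
\item[(F2)] \cite[Chapter II]{Ma95} An $O$-module of finite length with Weyr function $w$ has a cyclic submodule with quotient of Weyr function $w'$ if and only if $0\leq w-w'\leq1$. The same condition describes the submodules with cyclic quotient.
\end{enumerate}

We regard a regular pencil $Z$ as a torsion module on $\mathbb P^1$ and write $z$ for its Weyr function. We call $Z$ \emph{$j$-generated} if $z\leq j$, and \emph{cyclic} if $z\leq 1$. By (F2), passing to a submodule or a quotient does not increase the Weyr function. It lowers each value by at most $j$ if the discarded factor is $j$-generated.

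\subsection{One-sided completions}

Let $I=I_{c'}$ have indices $\gamma_1\geq\dots\geq\gamma_{f+s}$. Let $J=I_c\oplus Z$, where $Z$ is regular and $I_c$ has indices $\delta_1\geq\dots\geq\delta_f$. We consider two relations.
\begin{itemize}
\item[$(\mathrm C_0)$] Up to equivalence, $J$ is obtained from $I$ by adding $s$ rows.
\item[$(\mathrm C_1)$] Up to equivalence, $I$ is obtained from $J$ by adding $s$ columns.
\end{itemize}
The following is a special case of the row completion theorem and its transpose.

\begin{theorem}[\cite{Do08, DS19}; see {\cite[Theorem 2.6]{ABMR}}]\label{thm completion}
Suppose the sizes of $I$ and $J$ are as required in $(\mathrm C_\varepsilon)$. Put $\delta_i=+\infty$ for $i\leq0$ and $\delta_i=-\infty$ for $i>f$, and let $h_j=\min\{i:\delta_{i-j+1}<\gamma_i\}$. Then $(\mathrm C_\varepsilon)$ holds if and only if:
\begin{enumerate}
\item $z\leq s$, and $\delta_i\geq\gamma_{i+s}$ for $1\leq i\leq f$;
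\item for $1\leq j\leq s$,
\[ \sum_{i=1}^{h_j}\gamma_i-\sum_{i=1}^{h_j-j}\delta_i\leq|z|-\sum_e(z(e)-j)_+-(1-\varepsilon)j ;\]
\item $c(1)\leq c'(1)$, in the case $\varepsilon=1$.
\end{enumerate}
\end{theorem}

We say that a sequence $u$ \emph{$\varepsilon$-carries} $z$ if $u_k\leq u_0$ for all $k$, $\sigma_0^\varepsilon(u)=|z|$, and $\sigma^\varepsilon_j(u)\geq\sum_e(z(e)-j)_+$ for $1\leq j\leq u_0$.

\begin{corollary}\label{cor carry}
The relation $(\mathrm C_\varepsilon)$ holds if and only if $u=c'-c$ $\varepsilon$-carries $z$.
\end{corollary}

\begin{proof}
We have $u_0=s$, and the condition on sizes is $\sigma^\varepsilon_0(u)=|z|$. The inequalities $\delta_i\geq\gamma_{i+s}$ say that $u_k\leq s$ for all $k$. If $s=0$, both sides of the equivalence say that $u=0$ and $z=0$. So let $s\geq1$.

We have $\delta_{i-j+1}<\gamma_i$ if and only if $c(k)+j\leq i\leq c'(k)$ for some $k\geq0$. Hence $h_j=c(k_j)+j$, where $k_j=k_j(u)$. Counting boxes by columns, the left side of (2) equals
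\[ jk_j+\sum_{k>k_j}u_k=\sigma^\varepsilon_0(u)-\sigma^\varepsilon_j(u)-(1-\varepsilon)j . \]
Thus (2) says that $\sigma^\varepsilon_j(u)\geq\sum_e(z(e)-j)_+$. For $j=s$ this implies $z\leq s$, since $\sigma^\varepsilon_s(u)\leq0$. Finally, (3) follows from the other conditions: if $u_1<0$, then $\sigma^1_j(u)<0$ for $j=\max(0,u_1,u_2,\dots)$.
\end{proof}

\subsection{Shapes}

\begin{definition}
Let $M$ be a pencil and $R$ a regular form. A form $B$ has \emph{shape} $(M,R)$ if its space has a decomposition $E\oplus U\oplus E'$ with bases in which
\[ P_B=\begin{pmatrix}0&0&M^*\\0&P_R&*\\ M&*&*\end{pmatrix}. \]
\end{definition}

Only the equivalence class of $M$ and the congruence class of $R$ matter. Adding vectors of $E$ to the basis vectors of $U$ and $E'$ changes neither $M$ nor $R$. Every form $B$ has shape $(I_{c_B},R_{w_B})$.

\begin{lemma}\label{lem split}
Suppose $B$ has shape $(J,R)$ with $J=I_c\oplus Z$ and $Z$ regular. Then $\ker P_B=\ker J$, and $B\cong H_c\oplus R'$ for a regular form $R'$ of shape $(Z,R)$.
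\end{lemma}

\begin{proof}
The first claim holds because $J^*$ and $P_R$ are injective over $F(\lambda)$. Regrouping the bases, $B$ has shape $(I_c,R')$, where $R'$ has shape $(Z,R)$ and is therefore regular. As a Kronecker module, $P_B$ has a filtration with preinjective submodule $I_c$, regular middle factor $P_{R'}$ and preprojective quotient $I_c^*$. Such a filtration splits \cite[Section 3.2]{Ri84}. Now apply Theorem \ref{thm classification}.
\end{proof}

\begin{lemma}\label{lem outer}
Let $R'$ have shape $(Z,R)$ with $Z$ regular, and let $c,c'$ be profiles.
\begin{enumerate}
\item If $c'-c$ $0$-carries $z$, then $H_{c'}\oplus R\preceq H_c\oplus R'$.
\item If $c'-c$ $1$-carries $z$, then $H_c\oplus R'\preceq H_{c'}\oplus R$.
\end{enumerate}
In both cases the embedding can be chosen so that its common kernel is the kernel of the pencil of $H_c\oplus R'$.
\end{lemma}

\begin{proof}
The form $H_c\oplus R'$ has shape $(J,R)$ with $J=I_c\oplus Z$. Apply Corollary \ref{cor carry}. In case (1), choose the basis of $E'$ suitably and delete $c'(0)-c(0)$ of its vectors. In case (2), adjoin that many vectors to $E$, orthogonal on both sides to the new $E\oplus U$, and pair them with $E'$ by the added columns. Either way we obtain a form of shape $(I_{c'},R)$, which is $H_{c'}\oplus R$ by Lemma \ref{lem split}. The common kernel is $\ker J$.
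\end{proof}

\section{Removal process and uniqueness of minimality}\label{s removal}

Fix an allowed $f$ and keep the notation of Section \ref{ss main}.

\begin{definition}\label{def removal}
The \emph{removal process} is the following algorithm. At each stage, $u=c_A-c$ and $v=c_B-c$.
\begin{enumerate}
\item Start with $c=\max(c_A-s_A,\ c_B-s_B,\ 0)$. This is a profile with $c(0)=f$.
\item If \eqref{eqn I} fails for some $j\geq1$, put $K=k_j(u)$ and replace $c(k)$ by
\[ \max(c(k),\ c_A(K)-j+1)\qquad\text{for all }k\leq K . \]
This removes the position $K$ from level $j$ of $u$. If instead \eqref{eqn II} fails for some $j\geq 1$, do the same with $v$ and $c_B$. If $c(0)$ has changed, the process \emph{fails}.
\item Repeat (2) as long as it applies. Then return $c$ if \eqref{eqn I} and \eqref{eqn II} hold for $j=0$. Otherwise the process fails.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm minimal}
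The removal process stops after at most $fn+1$ applications of step (2). If $\mathcal S_f(A,B)=\emptyset$, it fails. Otherwise it returns an element of $\mathcal S_f(A,B)$ which is less than or equal to every element.
\end{theorem}

\begin{proof}
Step (2) keeps $c$ a profile and strictly increases $c(K)$. Since $c_A(K)$ or $c_B(K)$ is positive, we have $K\leq n$. Unless the process fails, $K\geq1$ and all values of $c$ stay at most $f$. This gives the bound. Since $c$ only increases, the inequalities $u_k\leq s_A$ and $v_k\leq s_B$ are preserved. So a returned profile lies in $\mathcal S_f(A,B)$.

Let $\widetilde c\in\mathcal S_f(A,B)$ and $\widetilde u=c_A-\widetilde c$. We claim that $c\leq\widetilde c$ throughout. This is clear at the start. Suppose it holds before a step at which \eqref{eqn I} fails for $j$. Then $\widetilde u\leq u$, so $k_j(\widetilde u)\leq K$. If equality held, we would have
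\[ \sigma^0_j(\widetilde u)\leq\sigma^0_j(u)<\rho_j(g-h), \]
which is impossible. Hence $\widetilde u_K<j$, that is, $\widetilde c(K)\geq c_A(K)-j+1$. As $\widetilde c$ is non-increasing, the claim survives the step. The argument for \eqref{eqn II} is the same.

In particular $c(0)$ never changes. The two inequalities for $j=0$ hold for $\widetilde c$, and so they hold for the smaller final profile $c$.
\end{proof}

Greedy constructions for pairs of generalized majorizations also appear in \cite{DS19b}.

\section{Reduction along isotropic blocks}\label{s reduction}

\subsection{Hermitian lattices}

Let $a\mapsto\bar a$ be the $F$-linear involution of $F((t))$ with $\bar t=-t$. A \emph{lattice} is a free $O$-module of finite rank with a non-degenerate hermitian form $\langle\,,\rangle$ with values in $F((t))$, linear in the second variable. Its \emph{exponents} are the valuations of the invariant factors of a Gram matrix. Let $w_L(k)$ be the number of exponents of $L$ which are at least $k$, for $k\in\mathbb Z$.

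Every unit fixed by the involution is a norm. By repeatedly splitting off a vector or a plane of least valuation, one writes a lattice as an orthogonal sum of lines $\langle t^a\rangle$ with $a$ even and hyperbolic planes with exponents $(a,a)$ with $a$ odd. So the exponents determine the lattice, and the only constraint on them is that odd exponents have even multiplicity. Skew-hermitian forms reduce to this case after multiplication by $t$. An embedding of lattices is \emph{primitive} if it is injective modulo $t$.

\begin{lemma}\label{lem lattice}
Let $L$ and $M$ be lattices of ranks $r$ and $r+1$, with $|w_M(k)-w_L(k)|\leq1$ for all $k$. Then there is a primitive isometric embedding of $L$ into $M$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $L$ and $M$ share an exponent, split off a common line or plane. So assume they share none.

List all the exponents in increasing order. The function $w_M-w_L$ equals $1$ for small $k$. It drops by $1$ after each exponent of $M$ and rises by $1$ after each exponent of $L$. Since it stays in $[-1,1]$, the first exponent $b$ belongs to $M$. Let $a$ be the second one. For the same reason, all the remaining exponents are larger than $a$.

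\textbf{Case 1:} $a$ belongs to $M$. Write $M=N\perp M'$, where $N$ has exponents $b,a$. Either $a=b$ or both are even. In both cases $N$ contains isotropic vectors $n_1,n_2$ with $n_2\notin tN$ and $\langle n_2,n_1\rangle=t^a$. Indeed, if both are even, take an orthogonal basis $e_1,e_2$ such that $t^{(a-b)/2}e_1$ and $e_2$ have opposite norms, and use constant multiples of $t^{(a-b)/2}e_1\pm e_2$.

The pair $(M',L)$ satisfies the hypothesis of the lemma. By induction we may write $L=M'\oplus Oe$. All values of the form on $L$ have valuation larger than $a$. Define $L\to M$ by
\[ x\mapsto x+t^{-a}\langle e,x\rangle n_1\quad(x\in M'),\qquad e\mapsto n_2+\tfrac12t^{-a}\langle e,e\rangle n_1 . \]
This is an isometry. Modulo $t$ it sends $x$ to $x$ and $e$ to $n_2$, so it is primitive.

\textbf{Case 2:} $a$ belongs to $L$. Then $b<a$, and both have multiplicity one, so both are even. Write $M=\langle t^b\rangle\perp M'$ and $L=\langle t^a\rangle\perp L'$. By induction, $M'=L'\oplus Oe$. Choose $e_1\in t\langle t^b\rangle$ with $\langle e_1,e_1\rangle=t^a$. Put
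\[ \delta=t^{-a}\langle e,e\rangle\in t^2F[[t^2]],\qquad \eta(x)=t^{-a}\langle e,x\rangle\in tO\quad(x\in L'). \]
By Hensel's lemma, there is $\alpha\in F[[t^2]]$ with $2\alpha+\alpha^2\delta+(1+\alpha\delta)^2=0$. This equation says that
\[ \iota(x)=x+\eta(x)\big(\alpha e-(1+\alpha\delta)e_1\big) \]
is an isometry on $L'$. Its image is orthogonal to $y=e+e_1$, and $\langle y,y\rangle=t^a(1+\delta)$. Modulo $t$ we have $\iota(x)=x$ and $y=e$. So $Oy\perp\iota(L')$ is a primitive copy of $L$.
\end{proof}

\subsection{Cyclic reductions}

\begin{lemma}\label{lem cyclic}
Let $w,w'$ be admissible, with $w\leq w'\leq w+2$ and $|w'|\equiv|w|\pmod2$. Then $R_{w'}$ has shape $(Z,R_w)$ for a cyclic regular pencil $Z$.
\end{lemma}

\begin{proof}
Taking direct sums, we may assume that $w'$ is supported at one orbit $\{x,-x\}$. The parity hypothesis only concerns $x=\infty$, by \eqref{eqn parity}. It suffices to find a totally isotropic subspace $E$ which is a cyclic submodule, such that $E^\perp/E\cong R_w$. Here $E^\perp$ is the orthogonal of $E$ for both the symmetric and the skew-symmetric part.

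Suppose $x\neq0,\infty$. Then $R_{w'}$ lives on $T\oplus T^\vee$, where $T$ is the module at $x$, both summands are isotropic, and they are paired by duality. Apply (F2) twice, with the intermediate function $\min(w',w+1)$. We get $T_1\subset T_2\subset T$ such that $T_1$ and $T/T_2$ are cyclic and $T_2/T_1$ has Weyr function $w(x,\cdot)$. Take $E=T_1\oplus\mathrm{Ann}(T_2)$.

Suppose $x=0$. A lattice $L$ with non-negative exponents gives a regular form on $L^\vee/L$. Its skew-symmetric part is $\mathrm{Res}\,\langle y,y'\rangle$ and its symmetric part is $\mathrm{Res}\,t\langle y,y'\rangle$. Its Weyr function is supported at $0$ and equals $w_L(k)$ for $k\geq1$. Choose lattices $L,L'$ of equal rank which give $R_w,R_{w'}$. For a large even $N$, Lemma \ref{lem lattice} embeds $L'$ primitively into $L\perp\langle t^N\rangle$. Let $L''$ be the projection of $L'$ to $L$. The Gram matrices of $L'$ and $L''$ agree modulo $t^N$, so $L''\cong L'$. Moreover $L/L''$ is a quotient of $(L\perp\langle t^N\rangle)/L'\cong O$, and so is cyclic. Take $E=L/L''$ inside $L''^\vee/L''$. Then $E^\perp/E=L^\vee/L$.

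For $x=\infty$, use skew-hermitian lattices, take $N$ odd, and exchange the roles of the two residues. The rank must now have the parity of $w(e_\infty)$ and of $w'(e_\infty)$. These parities agree by hypothesis.
\end{proof}

\subsection{The smallest isotropic block}

\begin{proposition}\label{prop load}
Let $w,w'$ be admissible.
\begin{enumerate}
\item If $R_{w'}$ has shape $(Z,R_w)$ with $Z$ regular, then $w\leq w'$ and
\[ \sum_e(z(e)-j)_+\geq\rho_j(w'-w)\qquad\text{for all }j\geq0 . \]
\item If $w\leq w'$ and $|w'|\equiv|w|\pmod 2$, then $R_{w'}$ has shape $(Z,R_w)$ for a regular $Z$ which gives equality for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The pencil of $R_w$ is a subquotient of that of $R_{w'}$, so $w\leq w'$. Write $Z=Z_1\oplus Z_2$, where $Z_2$ consists of the $j$ largest Jordan blocks at each eigenvalue. Then $Z_1$ has size $\sum_e(z(e)-j)_+$. The form $R_{w'}$ has shape $(Z_1,R_{w''})$, where $R_{w''}$ has shape $(Z_2,R_w)$. Hence $w''\leq w'$ and $w''\leq w+2j$. This gives $w'-w''\geq(w'-w-2j)_+$.

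The total $|w'|-|w''|$ is twice the size of $Z_1$. By admissibility and \eqref{eqn parity}, the sum of $w'-w''$ over each couple is even. Summing over all couples gives the inequality.

(2) Put $w^j=\lfloor\min(w',w+2j)\rfloor$ and $d=w'-w$. Then $w^0=w$, and $w^j=w'$ for large $j$. We have $w^j-w=\min(d,2j)$, except on ramified couples where $d$ has odd values $(d_1,d_2)$ separated by $2j$. On such a couple,
\[ w^j-w=\begin{cases}(d_1-1,\ 2j)&\text{if }d_1<2j<d_2,\\ (2j-1,\ d_2)&\text{if }d_2<2j<d_1.\end{cases} \]
Also $d(e_\infty)$ is even. These formulas give
\[ w^j\leq w^{j+1}\leq w^j+2,\qquad |w'|-|w^j|=2\rho_j(d). \]
By Lemma \ref{lem cyclic}, $R_{w^{j+1}}$ has shape $(Z^{j+1},R_{w^j})$ with $Z^{j+1}$ cyclic. Combining these shapes, $R_{w'}$ has shape $(Z,R_w)$, where $Z$ is block triangular with diagonal blocks $Z^j$. The blocks with index larger than $j$ form a submodule of size $\rho_j(d)$. The quotient is $j$-generated, so its Weyr function is at most $\min(z,j)$. Hence $\sum_e(z(e)-j)_+\leq\rho_j(d)$, and (1) gives equality.
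\end{proof}

\section{Embeddings of regular forms}\label{s regular}

\begin{theorem}\label{thm regular}
Let $a,b$ be admissible Weyr functions and $h=|b|-|a|$. Then $R_a\preceq R_b$ if and only if $|b(e)-a(e)|\leq h$ for all cells $e$.
\end{theorem}

Necessity follows from (F1). We prove sufficiency in three steps. The case $h=0$ is trivial.

\begin{lemma}\label{lem one}
Theorem \ref{thm regular} holds for $h=1$.
\end{lemma}

\begin{proof}
Let $P=P_{R_a}$, of size $r$, and let $\varphi=\det P_{R_b}/\det P$. This is an even rational function. For each $x\in\mathbb P^1$ we choose a matrix $Q_x$ of size $r+1$ over the completed local ring at $x$ with the following properties:
\begin{itemize}
\item its upper left block is $P$;
\item its Schur complement with respect to that block is $\varphi$;
\item it has the same Smith form as $P_{R_b}$;
\item $Q_{-x}=Q_x^*$.
\end{itemize}
At $\infty$, the matrices $P$, $P_{R_b}$ and the function $\varphi$ are multiplied by $\lambda^{-1}$, and the last condition reads $Q_\infty^*=-Q_\infty$.

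For $x\neq0,\infty$, apply (F1) at one of $x,-x$ and rescale the last column by a unit. For $x=0,\infty$, apply Lemma \ref{lem lattice}. The Schur complement then differs from the required one by a unit fixed by the involution. That unit is a norm, so it is removed by rescaling the last basis vector.

Let $\eta_x$ consist of the first $r$ entries of the last column of $Q_x$. Regard $P$ as a map $\mathcal O^r\to\mathcal O(1)^r$ on $\mathbb P^1$. Since $H^1(\mathbb P^1,\mathcal O)=0$, there is a polynomial vector $y$ of degree at most $1$ which has the same class as $\eta_x$ in the cokernel of $P$, for every $x$. Put
\[ Q=\begin{pmatrix}P&y\\ y^*&d\end{pmatrix},\qquad d=\varphi+y^*P^{-1}y . \]
At each $x$, the last column and row of $Q$, apart from the corner, differ from those of $Q_x$ by integral combinations of the columns and rows of $P$. The Schur complements agree. So $Q$ (or $\lambda^{-1}Q$ at $\infty$) is obtained from $Q_x$ by integral elementary operations.

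It follows that $d$ is a polynomial of degree at most $1$. Thus $Q$ is a regular pencil with $Q^*=Q$ and Weyr function $b$. It is the pencil of a form congruent to $R_b$ which contains $R_a$.
\end{proof}

\begin{lemma}\label{lem even}
Theorem \ref{thm regular} holds for $h=2s>0$.
\end{lemma}

\begin{proof}
Put $w=\lfloor\min(a,b)\rfloor$. A value is lowered only where $b-a$ is odd, and there $|b-a|\leq h-1$. Hence $a-w$ and $b-w$ take values in $[0,2s]$. By \eqref{eqn parity}, both are even at $e_\infty$. Proposition \ref{prop load} shows that $R_a$ and $R_b$ have shapes $(Z_a,R_w)$ and $(Z_b,R_w)$, where $Z_a$ and $Z_b$ are $s$-generated.

Write $|z_a|=qs+r$ with $0\leq r<s$. Then $|z_b|=(q+1)s+r$. Let $c(k)=s$ for $0\leq k\leq q$, let $c(q+1)=r$, and let $c(k)=0$ afterwards. Then
\[ \sigma^\varepsilon_j(c)=(q+1-\varepsilon)(s-j)+(r-j)_+ . \]
By convexity, this is the largest value of $\sum_e(z(e)-j)_+$ among functions $0\leq z\leq s$ with total $(q+1-\varepsilon)s+r$. So $c$ $1$-carries $z_a$ and $0$-carries $z_b$. Lemma \ref{lem outer} gives $R_a\preceq H_c\oplus R_w\preceq R_b$.
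\end{proof}

\begin{proof}[Proof of Theorem \ref{thm regular}]
It remains to treat odd $h\geq3$. By Lemmas \ref{lem one} and \ref{lem even}, it suffices to find an admissible $w$ with $|w|=|a|+1$ and
\begin{equation}\label{eqn bounds}
\mu:=\max(a-1,\ b-h+1,\ 0)\leq w\leq\min(a+1,\ b+h-1).
\end{equation}
The function $\mu$ itself satisfies these bounds. Put $d=b-a$ and $\tau=a+d/h$. Then $\mu\leq\tau$, and the values of $\tau$ sum to $|a|+1$.

Let $w=\lceil\mu\rceil$, except that $w(e_\infty)=1$ if $a(e_\infty)=0$. Since $d(e_\infty)$ is odd, we have $w(e_\infty)\equiv a(e_\infty)+1\pmod 2$. A value of $\mu$ is raised in one of three situations.
\begin{enumerate}
\item The couple is uneven and $\mu=\max(a-1,b-h+1)$ on both cells. Then $d$ is even on the couple. One cell has $d=h-1$ and $\mu=a$, and the other has $d\geq1-h$ and $\mu=a-1$. The sum of $\tau-\mu$ over the couple is at least $\frac{h-1}h+\frac1h=1$.
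\item The couple is uneven and its second cell has $a=0$ and $b<h-1$. Then $\mu$ is positive on the first cell and zero on the second. We have $\tau>\mu$ on the second cell if $d$ is odd on the couple, and on the first cell if $d$ is even.
\item We have $a(e_\infty)=\mu(e_\infty)=0$. Then $\tau(e_\infty)>0$.
\end{enumerate}
In each situation the raised value still satisfies \eqref{eqn bounds}. In (2) and (3), the raised cell is the first zero of $\mu$ at $0$ or at $\infty$. So these two situations occur at most twice in total, and $|w|<|a|+3$.

By \eqref{eqn parity}, $|w|\equiv|a|+1\pmod 2$. Hence $|a|+1-|w|=2\ell$ with $\ell\geq0$. Choose a point $x\neq0,\infty$ at which $a$ and $b$ vanish, and add to $w$ one Jordan block of size $\ell$ at each of $x$ and $-x$.
\end{proof}

\section{Common kernels of embeddings}\label{s kernels}

\begin{theorem}\label{thm kernels}
Let $c$ be a profile with $c(0)=f$. There is an embedding of $A$ into $B$ whose common kernel has profile $c$ if and only if $c\in\mathcal S_f(A,B)$.
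\end{theorem}

\begin{proof}
Write $V_\lambda=V\otimes F(\lambda)$ for an $F$-space $V$.

\medskip
\noindent\textbf{Necessity.} Let $B$ live on $V$ and let $A=B|_W$. Let $N_B\subset V_\lambda$ and $N_A\subset W_\lambda$ be the kernels of $P_B$ and $P_A$. The common kernel $N=N_B\cap W_\lambda$ lies in $N_A$, so $s_A,s_B\geq0$.

The space $N_B/N$ has dimension $s_B$ and embeds in $(V/W)_\lambda$. Choosing a non-zero maximal minor, we find $W\subset W_2\subset V$ such that $W_2$ has codimension $s_B$ and $N_B\cap(W_2)_\lambda=N$. Thus $N_B+(W_2)_\lambda=V_\lambda$.

Take a decomposition $V=E\oplus U\oplus E'$ of shape $(I_{c_B},R_{w_B})$. Since $N_B\subset E_\lambda$, we have $E+W_2=V$. So we may assume that $U$ and $E'$ lie in $W_2$. Then $B'=B|_{W_2}$ has shape $(J,R_{w_B})$, where $J$ is obtained from $I_{c_B}$ by deleting $s_B$ columns. The kernel of $J$ is $N$, which has dimension $f$. Hence $J$ has full row rank, and $J\cong I_c\oplus Z_B$ with $Z_B$ regular. By Corollary \ref{cor carry}, $v=c_B-c$ $1$-carries $z_B$. By Lemma \ref{lem split}, $\ker P_{B'}=N$ and $B'\cong H_c\oplus R_b$, where $R_b$ has shape $(Z_B,R_{w_B})$.

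Since $\ker P_{B'}=N$, the pencil embeds $N_A/N$ into the dual of $(W_2/W)_\lambda$. So $h=\dim W_2/W-s_A$ is non-negative. Choosing a minor again, we find $W\subset W_1\subset W_2$ with $\dim W_1/W=s_A$ such that $N_A/N$ embeds into the dual of $(W_1/W)_\lambda$.

Take a decomposition of $W$ of shape $(I_{c_A},R_{w_A})$, and enlarge its third summand by a complement of $W$ in $W_1$. Then $A'=B|_{W_1}$ has shape $(J',R_{w_A})$, where $J'$ is obtained from $I_{c_A}$ by adding $s_A$ rows and has kernel $N$. As before, $J'\cong I_c\oplus Z_A$, and $u=c_A-c$ $0$-carries $z_A$. Also $A'\cong H_c\oplus R_a$, where $R_a$ has shape $(Z_A,R_{w_A})$.

The pencil $P_{B'}$ is obtained from $P_{A'}$ by adding $h$ rows and $h$ columns, and its rank is larger by $h$. By (F1), $|b(e)-a(e)|\leq h$ for all $e$. We also have $a\geq w_A$ and $b\geq w_B$. Therefore
\[ a-w_A\geq g-h,\qquad b-w_B\geq-g-h . \]
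The loads are monotone, so Proposition \ref{prop load}(1) gives \eqref{eqn I} and \eqref{eqn II}.

\medskip
\noindent\textbf{Sufficiency.} Let $c\in\mathcal S_f(A,B)$. The formula for the size of a form and \eqref{eqn parity} show that $g(e_\infty)\equiv h\pmod2$. Put
\[ \mu_A=\max(w_A,w_B-h),\qquad \mu_B=\max(w_B,w_A-h), \]
and let $a_0=\lceil\mu_A\rceil$ and $b_0=\lceil\mu_B\rceil$.

\smallskip
\noindent\emph{Claim 1.} For all $j\geq0$, we have $\rho_j(a_0-w_A)=\rho_j(g-h)$ and $\rho_j(b_0-w_B)=\rho_j(-g-h)$.

We have $\mu_A-w_A=(g-h)_+$. A couple is uneven for $\mu_A$ exactly when the values $(d_1,d_2)$ of $g-h$ on it are odd and of opposite signs. In that case $a_0-w_A$ equals $(d_1,1)$ if $d_1>0$, and $(0,d_2+1)$ if $d_2>0$. Either way the couple contributes $\lceil\frac12(\max(d_1,d_2)-2j)_+\rceil$ to both sides. The second equality is symmetric.

\smallskip
\noindent\emph{Claim 2.} We have $|b_0(e)-a_0(e)|\leq h$ for all $e$.

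For $h=0$ we have $a_0=b_0$. Let $h>0$. By symmetry it is enough to show that $a_0\leq b_0+h$. We have $\mu_A\leq\mu_B+h$, with equality only where $g\leq-h$. Suppose $\mu_A$ is raised at such a cell $e$, and let $e'$ be the first cell of its couple. Then $g-h$ is odd on the couple and $g(e')>h$. So $-g-h$ is odd on the couple, negative at $e'$ and positive at $e$. Thus $\mu_B$ is raised at $e$ too, which proves the claim.

\smallskip
Let $\ell_A=\sigma^0_0(u)-\rho_0(g-h)$ and $\ell_B=\sigma^1_0(v)-\rho_0(-g-h)$. Both are non-negative. Choose a point $x\neq0,\infty$ at which $w_A$ and $w_B$ vanish. Form $a$ from $a_0$ by adding one Jordan block of size $\ell_A$ at each of $x$ and $-x$. Form $b$ from $b_0$ in the same way with $\ell_B$. This does not change the loads with $j\geq1$, and
\[ |a|-|w_A|=2\sigma^0_0(u),\qquad |b|-|w_B|=2\sigma^1_0(v). \]
By Proposition \ref{prop load}(2), Claim 1 and the inequalities \eqref{eqn I} and \eqref{eqn II}, the forms $R_a$ and $R_b$ have shapes $(Z_A,R_{w_A})$ and $(Z_B,R_{w_B})$, where $u$ $0$-carries $z_A$ and $v$ $1$-carries $z_B$. Lemma \ref{lem outer} gives
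\[ A\preceq H_c\oplus R_a,\qquad H_c\oplus R_b\preceq B, \]
with codimensions $s_A$ and $s_B$. Hence $|b|-|a|=h$.

If $h=0$, then $a_0=b_0$, so $\ell_A=\ell_B$ and $a=b$. If $h>0$, then $|b(e)-a(e)|\leq h$ for all $e$ by Claim 2. In both cases $R_a\preceq R_b$ by Theorem \ref{thm regular}. Composing the three embeddings gives $A\preceq B$. The middle embedding is the identity on $H_c$. So the last statement of Lemma \ref{lem outer} shows that the common kernel is the kernel of the pencil of $H_c$, which has profile $c$.
\end{proof}

\begin{theorem}\label{thm equation}
Let $A\cong A_0\oplus0$, where $\ker A_0\cap\ker A_0^T=0$. Then $X^TBX=A$ has a solution if and only if the removal process for $(A_0,B)$ succeeds for some allowed $f$.
\end{theorem}

\begin{proof}
The equation is solvable if and only if $X_0^TBX_0=A_0$ is solvable. The kernel of any such $X_0$ lies in $\ker A_0\cap\ker A_0^T$, so $X_0$ is injective. Thus solvability means $A_0\preceq B$. Now apply Theorems \ref{thm kernels} and \ref{thm minimal}.
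\end{proof}

\section{Examples}\label{s examples}

Write $H(\gamma_1,\gamma_2)$ for the form $H_c$ with minimal indices $\gamma_1,\gamma_2$.

\begin{example}
Let $A=H(3,1)$ and $B=H(2,2)\oplus R$, where $R$ is any regular form of size $2$. Then $c_A=(2,2,1,1)$ and $c_B=(2,2,2)$. Take $f=1$, so that $s_A=s_B=1$ and $h=0$. The only non-zero load is $\rho_0(g)=1$.

The process starts with $c=(1,1,1)$. Here $u=(1,1,0,1)$ and $\sigma^0_1(u)=-1$. One removal, at $K=3$, gives
\[ c=(1,1,1,1),\qquad u=(1,1,0,0),\qquad v=(1,1,1,-1). \]
All the inequalities now hold, so $A\preceq B$. The only other element of $\mathcal S_1(A,B)$ is $(1,1,1,1,1)$. Thus a one-dimensional common kernel has degree $3$ or $4$, and both occur.
\end{example}

\begin{example}
The rounding in $\rho_j$ cannot be omitted. Let $B$ be regular of size $12$, with $w_B(0,\cdot)=(3,1)$ and $w_B(\infty,\cdot)=(4,3,1)$. For $A=H(2,2)$ or $A=H(3,1)$, we must take $f=0$ and $h=0$. The loads of $g$ are $\rho_0=6$, $\rho_1=3$ and $\rho_2=0$. The fine chains $\sigma^0_j(c_A)$ are $(6,3,0)$ and $(6,2,0)$ respectively. So $H(2,2)\preceq B$, whereas $H(3,1)\not\preceq B$. Without rounding, $\rho_1$ would be $2$.
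\end{example}

\section{Symmetric and skew-symmetric case}\label{s symmetric}

We finish with the cases studied in \cite{BCD21, BCD23a, BCD23b}, now for arbitrary $B$.

\begin{corollary}\label{cor symmetric}
Let $A$ have rank $m$. Put $e_A=(\infty,1)$ if $A$ is symmetric, and $e_A=(0,1)$ if $A$ is skew-symmetric. Then $X^TBX=A$ has a solution if and only if
\[ m\leq n-c_B(0)-w_B(e)\qquad\text{for all cells }e\neq e_A, \]
and
\[ 2m\leq n-c_B(0)+2c_B(1)+w_B(e_A). \]
\end{corollary}

\begin{proof}
We may assume that $A$ is invertible. Then $c_A=0$, and $w_A$ takes the value $m$ at $e_A$ and vanishes elsewhere. So $f=0$, $c=0$ and $h=n-m-c_B(0)$.

Condition \eqref{eqn I} says that $g\leq h$. This is automatic at $e_A$. At the other cells it is the first set of inequalities, which also implies $h\geq0$.

Put $D=\lceil\frac12(m-w_B(e_A)-h)\rceil$. Condition \eqref{eqn II} says that
\[ \sum_{k\geq1}(c_B(k)-j)_+\geq(D-j)_+\qquad(0\leq j\leq c_B(0)). \]
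Taking $j=c_B(1)$ gives $D\leq c_B(1)$. Conversely, this implies all the inequalities, by the term $k=1$. It is equivalent to the last inequality of the statement.
\end{proof}

\end{document}
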